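\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal sample complexity of random search\\ for the model-free linear quadratic regulator problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random search learns a linear quadratic regulator from simulated costs alone, and it converges linearly when each random initial state is used for two rollouts. We determine how many such two-point queries are needed. For stabilizable continuous-time systems with $n$ states and $m\le n$ inputs, the minimax number of queries for accuracy $\epsilon$ is $\Theta(mn^2\log(m/\epsilon))$ once $n$ exceeds an absolute constant. The upper bound is attained by a projected random search method that needs no stabilizing initial gain and only four moments of the initial state. Its constant depends on spectral norms of the problem data and not on the dimensions. The lower bound applies to every adaptive algorithm, even if only the state matrix is unknown. We also show that unmodified random search, with one query per iteration, attains the optimal order from any stabilizing gain with bounded objective error.
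\end{abstract}

\section{Introduction}

Direct policy search tunes a controller by comparing the costs of simulated trajectories, without forming a model. The Linear Quadratic Regulator (LQR) is the standard benchmark for such methods. Although its objective is nonconvex in the feedback gain, gradient methods converge globally~\cite{fazel}, so the main question is how many cost evaluations they require.

For two-point queries, in which two gains are run from the same random initial state, Malik et al.~\cite{malik} obtained the bound $\tilde O(1/\epsilon)$. Mohammadi, Zare, Soltanolkotabi, and Jovanovi\'c~\cite{source} improved this to $O(\log(1/\epsilon))$ in continuous time; see~\cite{lcss} for discrete time. Their result~\cite[Theorem~4]{source} assumes a stabilizing initial gain $K^0$ and a sub-Gaussian initial state. It uses $N=\Omega(n\log^6 n)$ queries per iteration and a stepsize of order at most $1/(mn\log^2n)$, so its total count is
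\[
C(K^0)\,mn^2\log^8 n\,\log(1/\epsilon).
\]
With the explicit constants of~\cite{source}, $C(K^0)$ grows at least like the twelfth power of the initial cost, and that cost is of order $n$ even for an optimal $K^0$. In addition, the bound on the failure probability after $k$ iterations contains the term $kNe^{-n/8}$. For a fixed system it therefore becomes vacuous as $\epsilon\to0$.

In this paper, we establish (a) an upper bound of order $mn^2\log(m/(\epsilon\delta))$ for any failure probability $\delta$, with {\em no hidden dependence on the dimensions\/} and {\em no stabilizing initial gain}; and (b) a {\em matching lower bound\/} for all algorithms. We also remove the factor $\log^8n$, the batching, and the floor on the failure probability from the analysis of the original method.

Later work has improved on~\cite{source} in other directions. Toso, Wang, and Anderson~\cite{toso} use $O(\log^\beta(1/\epsilon))$ two-point queries with $\beta<1$, but they assume exact expected costs and need $O(\log^{3-2\beta}(1/\epsilon))$ queries in total. Li and Xie~\cite{lixie} use two rollouts per iteration and obtain polylogarithmic dependence on $1/\delta$, at the rate $\tilde O(1/\epsilon)$. Discount annealing was used to find stabilizing gains in~\cite{lamperski,perdomo,ozaslan,zhao}; the query bound in~\cite{zhao} rests on~\cite{lcss} and inherits the features described above. We borrow the annealing idea and combine it with a projection in the spectral norm. We also use the known principle that stochastic gradients whose noise vanishes at the solution give linear convergence~\cite{schmidt,vaswani}. Lower bounds for two-point convex optimization~\cite{duchi} rely on noise that persists at the solution, so they do not apply here. We know of no earlier lower bound for the two-point LQR oracle.

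Section~\ref{sec.form} defines the oracle and the algorithms, and Section~\ref{sec.main} states the results. Section~\ref{sec.est} provides dimension-free estimates, which Section~\ref{sec.conv} uses to prove the upper bounds. Section~\ref{sec.one} quantifies the information in one query, and Section~\ref{sec.lower} proves the lower bound. Section~\ref{sec.concl} lists open questions. Technical proofs appear in the appendices.

\subsubsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\norm{\cdot}_2$ and $\norm{\cdot}_F$ for the spectral and Frobenius norms, and $\inner{X}{Y}=\tr(X^TY)$. For a random variable, $\norm{\xi}_{L^s}=(\E|\xi|^s)^{1/s}$. The orthogonal projection onto a subspace $\cV$ is $\Pi_\cV$. Given a parameter $L\ge2$, the relation $u\lesssim v$ means $u\le L^{c'}v$ for an absolute constant $c'$. The letter $C$ denotes absolute constants.

\section{Problem formulation}\label{sec.form}

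Consider the system $\dot x(t)=Ax(t)+Bu(t)$ with $x(t)\in\R^n$ and $u(t)\in\R^m$. The initial state, denoted simply by $x$, has distribution $\mathcal D$ and second moment $\Omega=\E\,xx^T$. For the feedback $u=-Kx(t)$, a horizon $\tau$, and a discount rate $\gamma\ge0$, let
\[
f^\gamma_{x,\tau}(K)=\int_0^\tau e^{-2\gamma t}\big(x(t)^TQx(t)+u(t)^TRu(t)\big)\,dt .
\]
Write $f_{x,\tau}=f^0_{x,\tau}$ and $f_x=f_{x,\infty}$. The LQR objective is $f(K)=\E f_x(K)$. If $A_K=A-BK$ is Hurwitz, then $f_x(K)=x^TP(K)x$ and $\nabla f(K)=2E(K)X(K)$, where
\[
A_K^TP+PA_K+Q+K^TRK=0,\qquad A_KX+XA_K^T+\Omega=0,\qquad E(K)=RK-B^TP(K).
\]
Otherwise $f(K)=\infty$. The optimal gain is $K^\star=R^{-1}B^TP^\star$, where $P^\star=P(K^\star)$ is the stabilizing solution of the Riccati equation. The objective error is $V(K)=f(K)-f(K^\star)$.

\begin{assumption}[The class $\cP(L)$, $L\ge2$]\label{ass}
The pair $(A,B)$ is stabilizable, $\norm A_2,\norm B_2,\norm{P^\star}_2\le L$, the eigenvalues of $Q$, $R$, $\Omega$ lie in $[1/L,L]$, and $\norm{v^Tx}_{L^4}\le L$ for all unit vectors $v$.
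\end{assumption}

Every stabilizable instance with $Q,R,\Omega\succ0$ and finite fourth moments belongs to some $\cP(L)$.

A {\em query\/} consists of two triples $(K_j,\gamma_j,\tau_j)$, $j=1,2$. The oracle draws a fresh $x\sim\mathcal D$ and returns the two numbers $f^{\gamma_j}_{x,\tau_j}(K_j)$. We allow $\tau_j=\infty$ if $A_{K_j}-\gamma_jI$ is Hurwitz. An {\em algorithm\/} is any Borel rule, possibly randomized, that chooses queries adaptively and then outputs a gain. Like random search, it sees the costs but not the states.

Let $U$ be uniform on the sphere $\norm U_F=\sqrt{mn}$ in $\R^{m\times n}$. One query gives the gradient estimate
\[
g(K)=\frac{f_{x,\tau}(K+rU)-f_{x,\tau}(K-rU)}{2r}\,U .
\]
The random search method of~\cite{source}, with one sample per iteration, is
\begin{equation}\tag{RS}\label{RS}
K^{k+1}=K^k-\alpha\,g(K^k).
\end{equation}

To dispense with a stabilizing $K^0$, for $s\in[0,1]$ let
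\[
A_s=sA-(1-s)I,\qquad B_s=sB .
\]
For $s>0$, the $\tau$-truncated cost of $(A_s,B_s)$ equals $s^{-1}f^{\gamma}_{x,s\tau}(K)$ with $\gamma=(1-s)/s$. Hence one query also gives the gradient estimate $g_s(K)$ for this pair.

\medskip\noindent\textbf{Algorithm 1 (Projected random search with continuation).} Set $K=0$. For $j=1,\dots,J$:
\begin{enumerate}
\item Let $s=j/J$ and $\mathcal C=\{K':\norm{K'-K}_2\le\rho/2\}$.
\item Repeat $k$ times: $K\leftarrow\mathrm{proj}_{\mathcal C}\,(K-\alpha g_s(K))$.
\end{enumerate}
Output $K$. The projection is in the Frobenius norm; it clips the singular values of the offset from the center of $\mathcal C$.

\section{Main results}\label{sec.main}

The two upper bounds hold for every sufficiently large absolute constant $c$. In both, $\epsilon,\delta\in(0,1]$ and
\begin{equation}\label{params}
0<r\le L^{-c}(mn)^{-3/2}(\epsilon\delta)^{1/4},\qquad \tau\ge L^c\log(1/r).
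\end{equation}
Thus a horizon of order $\log(2mn/(\epsilon\delta))$ suffices.

\subsection{Known stabilizing gain}

Our first result concerns the algorithm of~\cite{source} and uses only undiscounted costs. Its moment condition follows from the sub-Gaussian assumption made there, after enlarging $L$.

\begin{theorem}\label{thm.rs}
Let the instance be in $\cP(L)$, with $\norm{v^Tx}_{L^s}\le L\sqrt s$ for all $s\ge1$ and unit $v$. Let $V(K^0)\le a$, where $\epsilon\le a\le L$. Assume~\eqref{params} and set
\[
\alpha^{-1}=L^c\big(mn^2+n\log^7(4/\delta)\big),\qquad k=\lceil L^c\alpha^{-1}\log(4a/\epsilon)\rceil .
\]
With probability at least $1-\delta$, the iterates $K^0,\dots,K^k$ of~\eqref{RS} are stabilizing and $V(K^k)\le\epsilon$.
\end{theorem}

Any stabilizing $K^0$ is covered by taking $L$ large enough. For $\delta=n^{-\beta}$ with fixed $\beta$, the count is $L^{O(1)}mn^2\log(4a/\epsilon)$.

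\subsection{Unknown stabilizing gain}

The next result removes both the initial gain and the sub-Gaussian condition.

\begin{theorem}\label{thm.cont}
There are $\rho\gtrsim1$ and $J\lesssim1$, depending only on $L$, with the following property. Assume~\eqref{params} and set
\[
\alpha^{-1}=L^cmn^2,\qquad k=\lceil L^c\alpha^{-1}\log(2m/(\epsilon\delta))\rceil .
\]
On every instance in $\cP(L)$, Algorithm~1 returns $K$ with $V(K)\le\epsilon$ with probability at least $1-\delta$. It makes $Jk\le L^{O(1)}mn^2\log(2m/(\epsilon\delta))$ queries.
\end{theorem}

\subsection{Lower bound}

\begin{theorem}\label{thm.low}
There is an absolute constant $c_0>0$ with the following property. Let $n\ge2000$, $1\le m\le n$, $0<a\le m$, and $0<\epsilon\le c_0\min\{1,a\}$. Let $Q=I$, $R=I$, and $\mathcal D=\mathcal N(0,I)$. There are matrices $B$ and $K^0$ for which the following holds. Suppose an algorithm makes $T$ queries and returns $\hat K$ with $\PP\{V(\hat K)\le\epsilon\}\ge1/2$, for every $A$ such that the instance is in $\cP(2)$ and $V(K^0)\le a$. Then
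\[
T\ \ge\ c_0\,mn^2\log(a/\epsilon).
\]
\end{theorem}

The algorithm may know everything except $A$, and it may use destabilizing gains and arbitrary horizons. We have not optimized the number $2000$. Taking $a=1$ shows that Theorem~\ref{thm.rs} has the optimal order. Taking $a=m$ and using Theorem~\ref{thm.cont} gives the minimax complexity.

\begin{corollary}
Fix $L\ge2$. For $n\ge2000$, $m\le n$, $\epsilon\le c_0$, and $\epsilon\le\delta\le1/2$, the least number of queries that guarantees $V(\hat K)\le\epsilon$ with probability $1-\delta$ throughout $\cP(L)$ is $\Theta(mn^2\log(m/\epsilon))$.
\end{corollary}

The instances used to prove Theorem~\ref{thm.low} are stabilizable but not controllable. This distinction disappears for an oracle of any finite accuracy.

\begin{corollary}\label{cor.noise}
Suppose that horizons are finite and that each returned cost carries independent $\mathcal N(0,\sigma^2)$ noise, where $\sigma>0$ is arbitrarily small. Then Theorem~\ref{thm.low} remains true if the algorithm has to succeed only when $(A,B)$ is controllable.
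\end{corollary}

\section{Dimension-free estimates}\label{sec.est}

Working in spectral-norm balls, rather than in sublevel sets of $f$, keeps the dimensions out of the constants.

\begin{proposition}\label{prop.land}
There are $\rho\gtrsim1$ and $M\lesssim1$, depending only on $L$ and with $\rho\le1\le M$, such that the following holds in $\cP(L)$. If $\bar K$ is stabilizing, $\norm{P(\bar K)}_2\le3L^2$, and $\norm{K-\bar K}_2\le\rho$, then:
\begin{enumerate}
\item[(a)] $\norm{e^{A_Kt}}_2\le Me^{-t/M}$, and $K$, $P(K)$, $X(K)$, $X(K)^{-1}$ have spectral norms $\lesssim1$.
\item[(b)] Each of $V(K)$, $\norm{K-K^\star}_F^2$, $\norm{E(K)}_F^2$, $\norm{\nabla f(K)}_F^2$ is $\lesssim$ each of the others.
\item[(c)] $f(K)\le f(\bar K)+\inner{\nabla f(\bar K)}{K-\bar K}+M\norm{K-\bar K}_F^2$.
\item[(d)] If $\bar K=K^\star$, then $\inner{\nabla f(K)}{K-K^\star}\ge\norm{K-K^\star}_F^2/M$.
\end{enumerate}
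\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app.land}.\end{IEEEproof}

As in~\cite{source}, we compare $g$ with the unbiased estimate $\hat g=\inner{\nabla f_x(K)}{U}U$.

\begin{proposition}\label{prop.grad}
For $K$ as in Proposition~\ref{prop.land} and under~\eqref{params}, the error $e=g(K)-\hat g$ and the estimate $\hat g$ satisfy
\[
\E\hat g=\nabla f(K),\qquad \E\norm{\hat g}_F^2\lesssim mn^2V(K),\qquad \E\norm e_F^2\lesssim(mn)^6r^4 .
\]
Under the moment condition of Theorem~\ref{thm.rs}, for all $\ell\ge2$,
\[
\norm{\inner{\nabla f(K)}{\hat g}}_{L^\ell}\lesssim\ell^2\sqrt n\,V(K),\qquad
\big\|\norm{\hat g}_F^2\big\|_{L^\ell}\lesssim\ell^3mn^2V(K),\qquad
\big\|\norm{e}_F^2\big\|_{L^\ell}\lesssim\ell^2(mn)^6r^4 .
\]
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app.grad}.\end{IEEEproof}

\section{Convergence of random search}\label{sec.conv}

In this section, the constants implicit in $\lesssim$ do not depend on $c$, which is chosen last.

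\subsection{Constant stepsize: proof of Theorem~\ref{thm.rs}}

Let $\ell=\log_2(4/\delta)\ge2$ and suppose $V=V(K)<2a$. Since $P(K)\succeq P^\star$ and $V=\tr((P(K)-P^\star)\Omega)$, we have $\norm{P(K)}_2\le3L^2$. Thus Section~\ref{sec.est} applies with $\bar K=K$. For some $M'\lesssim1$ and {\em every\/} $H$,
\begin{equation}\label{cap}
\min\{V(K-H),2a\}\le V-\inner{\nabla f(K)}{H}+M'\norm H_F^2 .
\end{equation}
For $\norm H_F\le\rho$ this is Proposition~\ref{prop.land}(c). For $\norm H_F>\rho$, the right-hand side is at least $2a$ once $M'\ge\norm{\nabla f(K)}_F/\rho+2a/\rho^2$, and this threshold is $\lesssim1$.

Take $H=\alpha(\hat g+e)$ and call the left-hand side of~\eqref{cap} $W$. Young's inequality and $4M'\alpha\le1$ give
\[
0\le W\le b+\xi+\alpha\norm e_F^2,\qquad b=V-\tfrac\alpha2\norm{\nabla f(K)}_F^2+2M'\alpha^2\E\norm{\hat g}_F^2 ,
\]
where $\xi$ is $-\alpha\inner{\nabla f(K)}{\hat g}+2M'\alpha^2\norm{\hat g}_F^2$ minus its mean. By Propositions~\ref{prop.land} and~\ref{prop.grad}, there is $\mu\gtrsim1$ with $\mu\le1$ such that
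\[
V/2\le b\le(1-2\mu\alpha)V,\qquad
\ell\,\norm\xi_{L^\ell}^2\lesssim\alpha^2\big(\ell^5n+\ell^7(\alpha mn^2)^2\big)V^2\lesssim L^{-c}\alpha V^2 .
\]
Every mean-zero $\xi$ satisfies $\norm{b+\xi}_{L^\ell}^2\le b^2+(\ell-1)\norm\xi_{L^\ell}^2$ for $\ell\ge2$~\cite{ricard}. Hence $\norm{b+\xi}_{L^\ell}\le(1-\mu\alpha)V$. Using~\eqref{params} and $\ell^2\delta\le C$ for the term involving $e$, we obtain
\begin{equation}\label{contr}
\norm W_{L^\ell}\le(1-\mu\alpha)V+\mu\alpha\eta,\qquad \eta=\epsilon/(4L^c).
\end{equation}

Let $\nu$ be the first index with $V(K^\nu)\ge2a$, and let $W_j=\min\{V(K^{\min\{j,\nu\}}),2a\}$. By~\eqref{contr} and convexity, $\E W_{j+1}^\ell\le\E W_j^\ell+\mu\alpha\eta^\ell$. With $u=4a/\epsilon$, we have $k\mu\alpha(\eta/a)^\ell\le(1+\log u)/u\le1$. Therefore
\[
\PP\{\nu\le k\}\le\frac{a^\ell+k\mu\alpha\eta^\ell}{(2a)^\ell}\le2^{1-\ell}.
\]
Next, \eqref{contr} shows that $v_j=\norm{V(K^j)\mathbf 1_{\{\nu>j\}}}_{L^\ell}$ satisfies $v_{j+1}\le(1-\mu\alpha)v_j+\mu\alpha\eta$. Thus $v_k\le e^{-\mu\alpha k}a+\eta\le\epsilon/2$, and Markov's inequality gives $\PP\{\nu>k,\ V(K^k)>\epsilon\}\le2^{-\ell}$. The total failure probability is at most $3\cdot2^{-\ell}<\delta$. \hfill$\blacksquare$

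\subsection{Continuation: proof of Theorem~\ref{thm.cont}}

\begin{lemma}\label{lem.path}
For $s\in[0,1]$, the instance with the pair $(A_s,B_s)$ is in $\cP(3L^2)$. Its optimal gain satisfies $K_0^\star=0$ and $\norm{K_s^\star-K_{s'}^\star}_2\lesssim|s-s'|$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app.path}.\end{IEEEproof}

Take $\rho$ and $M$ from Proposition~\ref{prop.land} for the class $\cP(3L^2)$. Choose $J\lesssim1$ so that the optimal gains of consecutive stages differ by at most $\rho/4$ in the spectral norm.

Suppose stage $j$ starts within spectral distance $\rho/4$ of $K^\star_{(j-1)/J}$, which is true for $j=1$. With $s=j/J$, we then have $K_s^\star\in\mathcal C$, and every point of $\mathcal C$ is within spectral distance $\rho$ of $K_s^\star$. Let $\Delta=K-K_s^\star$, so that $\norm\Delta_F^2\le m$ at the start of the stage. The projection is nonexpansive. Hence Propositions~\ref{prop.land}(b),(d) and~\ref{prop.grad} show that one step gives
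\begin{align*}
\E\norm{\Delta^+}_F^2&\le\Big(1-\frac{2\alpha}M\Big)\norm\Delta_F^2+2\alpha\norm\Delta_F\,\E\norm e_F+2\alpha^2\E\big(\norm{\hat g}_F^2+\norm e_F^2\big)\\
&\le\Big(1-\frac{\alpha}{2M}\Big)\norm\Delta_F^2+\alpha(M+2)\,\E\norm e_F^2 .
\end{align*}
After $k$ steps,
\[
\E\norm\Delta_F^2\lesssim me^{-\alpha k/(2M)}+(mn)^6r^4\lesssim L^{-c}\epsilon\delta .
\]
By Markov's inequality, $\norm\Delta_F^2\lesssim L^{-c}\epsilon$ with probability at least $1-\delta/J$. For large $c$ this implies $\norm\Delta_2\le\rho/4$, so the induction continues. At the last stage $s=1$, and Proposition~\ref{prop.land}(b) gives $V(K)\le\epsilon$. A union bound over the stages finishes the proof. \hfill$\blacksquare$

\section{Information carried by one query}\label{sec.one}

To reach accuracy $\epsilon$, an algorithm must acquire of order $mn\log(a/\epsilon)$ nats about the optimal gain. We will show that $T$ queries provide only $O(T/n)$ nats. This section bounds the Fisher information of a single query.

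\subsection{A family of hard instances}

Set
\[
q=\min\{m,\lfloor n/2000\rfloor\},\qquad p=n-q,\qquad d=\lfloor(n-3q)/64\rfloor-q .
\]
Then $q\ge m/4000$, $d\ge28$, and $d-1\ge n/73\ge12q$. Split $x=(x_1,x_2)\in\R^p\times\R^q$. For $\Theta\in\R^{q\times p}$, let
\[
A=\begin{bmatrix}-I&0\\ \Theta&0\end{bmatrix},\qquad B=\begin{bmatrix}0&0\\ I_q&0\end{bmatrix},\qquad K^0=\begin{bmatrix}0&I_q\\0&0\end{bmatrix}.
\]
Substitution into the Riccati equation with $Q=I$ and $R=I$ gives
\begin{equation}\label{hard}
P^\star=\begin{bmatrix}\frac12I+\frac38\Theta^T\Theta&\frac12\Theta^T\\[2pt] \frac12\Theta&I\end{bmatrix},\qquad
K^\star=\begin{bmatrix}\frac12\Theta&I_q\\0&0\end{bmatrix},\qquad V(K^0)=\tfrac18\norm\Theta_F^2 .
\end{equation}
If $\norm\Theta_2\le1$, then $\norm A_2\le\sqrt2$ and $\norm{P^\star}_2\le3/2$, so the instance is in $\cP(2)$. When a $q\times p$ matrix acts on $\R^n$, we pad it with zero columns.

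Since $x_1(t)=e^{-t}x_1$, every closed-loop trajectory is a linear function of $x$ and $\zeta=\Theta x$ whose coefficients do not involve $\Theta$. Closed-loop stability does not depend on $\Theta$ either. Hence every query returns $Y=(Y_1,Y_2)$ of the form
\begin{equation}\label{Y}
Y_j=x^TN_jx+2\zeta^TF_jx+\zeta^TC_j\zeta ,
\end{equation}
where $N_j=N_j^T$, $F_j$, and $C_j=C_j^T$ depend only on the query. We use nothing else about these matrices. The next lemma follows from the classical fact that ellipsoids have large spherical sections.

\begin{lemma}\label{lem.sub}
There are a subspace $\cV\subset\R^p\times\{0\}$ of dimension $d+q$ and linear isometries $\iota_1,\iota_2:\cV\to\cV^\perp$ with orthogonal ranges, all depending only on the query, such that for $j=1,2$, $F_j\cV=0$ and $N_j|_\cV$ is a linear combination of the identity, $\iota_1$, and $\iota_2$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app.sub}.\end{IEEEproof}

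Define
\[
S=S(\Theta)=\Theta\,\Pi_\cV\,\Theta^T .
\]
This $q\times q$ matrix measures the part of $\Theta$ that acts as noise for the query. It is singular only on an algebraic set of codimension $d+1$.

\subsection{Two quadratic forms of a Gaussian vector}

Two exact real numbers could in principle encode a great deal about $x$. The following lemma shows that two quadratic forms reveal only a bounded amount about $xx^T$. Its proof controls a Jacobian by anticoncentration, a device also used in~\cite{bkz}.

\begin{lemma}\label{lem.quad}
Let $x\sim\mathcal N(0,I_n)$ with $n\ge2$, and let $Y=(x^TP_1x,\,x^TP_2x)$ for symmetric matrices $P_1,P_2$. Then
\[
\E\,\big\|\,\E[xx^T-I\mid Y]\,\big\|_F^2\le C .
\]
\end{lemma}
\begin{IEEEproof}
By Jensen's inequality, enlarging the span of $P_1,P_2$ can only increase the left-hand side. We may therefore take $P_1,P_2$ orthonormal in the Frobenius inner product. We also center $Y$, so that $\E|Y|^2=4$.

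Represent $x=s_0z_0+s_1z_1+s_2z_2$, where the $z_i$ are independent standard Gaussian vectors and $s$ is independent of them and uniform on the unit sphere in $\R^3$. Then $x$ is independent of $s$, and $\E[z_0z_0^T-I\mid x,s]=s_0^2(xx^T-I)$. Choose a Borel function $H(y)$, with symmetric values of unit Frobenius norm, that is aligned with $\E[xx^T-I\mid Y=y]$. Since $\E s_0^2=1/3$,
\[
\big\|\E[xx^T-I\mid Y]\big\|_F=3\,\E[w\mid Y],\qquad w=\inner{H(Y)}{z_0z_0^T-I}.
\]
It suffices to bound $\E w^2$.

For fixed $z_0,z_1,z_2$, let $\mathcal J$ be the absolute Jacobian of the map $s\mapsto Y$ from the sphere to $\R^2$. Using an orthonormal tangent frame at $s$, we have $\mathcal J=4|\det[x^TP_jz_i']_{i,j=1}^2|$, where $x,z_1',z_2'$ are independent standard Gaussian vectors. Consequently,
\begin{align*}
\E\mathcal J^2&=32\,\E\big[|P_1x|^2|P_2x|^2-(x^TP_1P_2x)^2\big]\\
&=32\Big(1+2\norm{P_1P_2}_F^2-2\big\|\tfrac12(P_1P_2+P_2P_1)\big\|_F^2\Big)\ \ge\ 32 .
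\end{align*}
The Carbery--Wright inequality~\cite{cw} states that a polynomial $h$ of degree at most four in Gaussian variables satisfies $\PP\{|h|\le\eta\norm h_{L^2}\}\le C\eta^{1/4}$. Hence $\PP\{\mathcal J\le\eta\}\le C\eta^{1/4}$.

A preimage of $y$ with $\mathcal J\ne0$ is a nondegenerate solution of three quadratic equations in $\R^3$. By B\'ezout's theorem there are at most eight of these. The area formula, applied for fixed $z_0,z_1,z_2$, now gives
\[
\PP\{|w|>t,\ |Y|\le\eta^{-1/2},\ \mathcal J>\eta\}\le\frac{8}{4\pi\eta}\int_{|y|\le\eta^{-1/2}}\PP\{|\inner{H(y)}{z_0z_0^T-I}|>t\}\,dy .
\]
By the Hanson--Wright inequality~\cite{rv}, for $t\ge1$ the integrand is at most $2e^{-c't}$ with an absolute $c'>0$. Thus
\[
\PP\{|w|>t\}\le4\eta+C\eta^{1/4}+4\eta^{-2}e^{-c't}.
\]
The choice $\eta=e^{-c't/4}$ yields an exponential tail, so $\E w^2\le C$.
\end{IEEEproof}

\subsection{The score of a query}

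We say that an observation $O$ has {\em score\/} $\mathsf s(\Theta,O)\in\R^{q\times p}$ if, for every smooth bounded $\psi$ with bounded gradient, the function $\Theta\mapsto\E_\Theta\psi(O)$ has weak gradient $\E_\Theta[\psi(O)\,\mathsf s]$.

\begin{proposition}\label{prop.score}
There is an absolute constant $C_1$ such that the observation~\eqref{Y} has a score satisfying
\[
\E_\Theta\norm{W\mathsf s}_F^2\le C_1\lambda_{\max}(WS^{-1}W^T)
\]
for all $W\in\R^{q\times q}$ and all $\Theta$ with $S\succ0$.
\end{proposition}
\begin{IEEEproof}
We reproduce the effect of a change in $\Theta$ by a change in $x$ and then integrate by parts, as in Malliavin calculus.

Let $\cW=\cV\cap\ker\Theta$, which has dimension $d$, and let $D=\Pi_\cV\Theta^TS^{-1}$. Then $\Theta D=I$, $D^TD=S^{-1}$, and $D^T\cW=0$. Define
\[
\Xi=[\,\Pi_\cV x\ \ \iota_1^Tx\ \ \iota_2^Tx\,],\quad \Phi=D^T\Xi,\quad \Xi_\cW=\Pi_\cW\Xi,\quad \Gamma=\Xi_\cW^T\Xi_\cW,\quad \Psi=\Xi_\cW\Gamma^{-1}.
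\]
The three columns of $\Xi$ are independent standard Gaussian vectors in $\cV$. Hence $\Phi$ has independent $\mathcal N(0,S^{-1})$ columns and is independent of $\Xi_\cW$. The $3\times3$ matrix $\Gamma$ is Wishart with $d$ degrees of freedom. Each diagonal entry of $\Gamma^{-1}$ is the reciprocal of a $\chi^2_{d-2}$ variable. Since $d\ge28$, the $L^8$ norms of $\norm{\Gamma^{-1}}_2$ and $\norm{\Gamma-(d-4)I}_2$ are at most $C/d$ and $C\sqrt d$, respectively. Therefore
\begin{equation}\label{wishart}
\E\norm{(d-4)\Gamma^{-1}-I}_2^4\le C/d^2,\qquad \E\tr\Gamma^{-1}=3/(d-4).
\end{equation}

For a direction $H\in\R^{q\times p}$, consider the vector field
\[
v(x)=(D-\Psi\Phi^T)Hx .
\]
It satisfies $v\in\cV$, $\Xi^Tv=0$, and $\Theta v=Hx$. By Lemma~\ref{lem.sub}, $F_jv=0$ and $v^TN_jx=0$. It follows that
\[
v^T\nabla_xY_j=2(Hx)^T(F_jx+C_j\zeta),
\]
which is the derivative of $Y_j$ with respect to $\Theta$ in the direction $H$.

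The field $v$ is smooth outside an algebraic set of codimension $d-2$, and $v$ and its derivatives are square integrable. Gaussian integration by parts therefore shows that the derivative of the $C^1$ function $\Theta\mapsto\E_\Theta\psi(Y)$ in the direction $H$ is $\E[\psi(Y)(x^Tv-\operatorname{div}v)]$. Here $x^Tv=0$.

Moving $x$ along $b\in\cW$ leaves $\Phi$ unchanged and alters only the first column of $\Xi_\cW$. Thus
\[
\partial_b\Psi=be_1^T\Gamma^{-1}-\Psi\big(e_1b^T\Xi_\cW+\Xi_\cW^Tbe_1^T\big)\Gamma^{-1}.
\]
Summing $b^T\partial_b\Psi$ over an orthonormal basis of $\cW$ gives $(d-1-3)\,e_1^T\Gamma^{-1}$. The columns of $\Psi$ lie in $\cW$ and $\Phi e_1=D^Tx$, so $-\operatorname{div}v=\inner H{\tilde{\mathsf s}}$ with
\[
\tilde{\mathsf s}=D^T(xx^T-I)+\Phi\big((d-4)\Gamma^{-1}-I\big)e_1x^T+\Phi\Psi^T .
\]
The first $p$ columns of $\E[\tilde{\mathsf s}\mid Y]$ thus form a score.

Let $\lambda=\lambda_{\max}(WS^{-1}W^T)=\norm{WD^T}_2^2$. We bound the contribution of each term of $\tilde{\mathsf s}$ to $\E\norm{W\E[\tilde{\mathsf s}\mid Y]}_F^2$. For fixed $\Theta$, $Y$ is a pair of quadratic forms in $x$, so the first term contributes at most $C\lambda$ by Lemma~\ref{lem.quad}.

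For the second term, put $h=W\Phi((d-4)\Gamma^{-1}-I)e_1$. Independence and~\eqref{wishart} give $\E|h|^4\le C(q\lambda/d)^2$. The Cauchy--Schwarz inequality, applied row by row, gives
\[
\norm{\E[hx^T\mid Y]}_F^2\le\E[|h|^2\mid Y]\ \norm{\E[xx^T\mid Y]}_2 .
\]
By Cauchy--Schwarz again and Lemma~\ref{lem.quad}, the expectation of the right-hand side is at most $Cq\lambda/d$.

The third term contributes at most $\E\norm{W\Phi\Psi^T}_F^2\le q\lambda\,\E\tr\Gamma^{-1}\le Cq\lambda/d$. Since $q\le d$, the claim follows.
\end{IEEEproof}

\section{Lower bound on the number of queries}\label{sec.lower}

The bound in Proposition~\ref{prop.score} is large when $S$ is small, and an algorithm that has learned $\Theta$ well can make $S$ small. We use Hardy's inequality to show that this requires the posterior to have large Fisher information already. The result is a bound on the rate at which that information grows.

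\subsection{Fisher information of the posterior}

Call a probability density $\varphi$ on $\R^{q\times p}$ {\em regular\/} if it has a weak gradient $\nabla\varphi=Z\varphi$ with $\E_\varphi\norm Z_F^2<\infty$. Equivalently, $\sqrt\varphi\in H^1$. Define the $q\times q$ matrix $G(\varphi)=\E_\varphi ZZ^T$.

\begin{lemma}\label{lem.post}
Let $\Theta$ have a regular density $\varphi$, and let $O$ have a score $\mathsf s$ with $\E\norm{\mathsf s}_F^2<\infty$. Then the posterior $\varphi^+$ of $\Theta$ given $O$ is almost surely regular, and $\E\,G(\varphi^+)=G(\varphi)+\E\,\mathsf s\mathsf s^T$.
\end{lemma}

\begin{lemma}\label{lem.hardy}
For every regular $\varphi$ and every query, $\E_\varphi S^{-1}\preceq G(\varphi)/(d-1)^2$.
\end{lemma}
\begin{IEEEproof}[Proofs]See Appendix~\ref{app.post}.\end{IEEEproof}

\subsection{Growth in one step}

Our potential function is $\log\det G$. Fix a regular $\varphi$ and a query. Write $G=G(\varphi)$, which is positive definite by Lemma~\ref{lem.hardy}, and let
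\[
\Sigma(\Theta)=G^{-1/2}S^{-1}G^{-1/2},\qquad \Lambda=\E_\varphi\lambda_{\max}(\Sigma).
\]
Lemma~\ref{lem.hardy} gives $\Lambda\le q/(d-1)^2\le1$. For the posterior after an observation, write $\hat G=G^{-1/2}G(\varphi^+)G^{-1/2}$. If the observation is the answer to the query, Lemma~\ref{lem.post} and Proposition~\ref{prop.score} give
\begin{equation}\label{crude}
\E\log\det\hat G\le\E\tr(\hat G-I)\le C_1\Lambda .
\end{equation}

The bound $\Lambda\le q/(d-1)^2$ is too weak by a factor $q$. The loss occurs when $S$ is small in a direction that depends on $\Theta$. In that case we reveal the direction, and concavity of $\log\det$ makes the potential decrease.

\begin{lemma}\label{lem.side}
There is an observation $w$, satisfying the hypotheses of Lemma~\ref{lem.post}, after which
\[
\E\log\det\hat G\le1-(d-1)^2\Lambda/36 .
\]
\end{lemma}
\begin{IEEEproof}
Let $\omega$ be the uniform probability measure on the unit sphere of $\R^q$, and let $h(w)=w^T\Sigma w$. Given $\Theta$, draw $w$ with density $h^q/\int h^q\,d\omega$. We have
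\[
\int w_1^{2q}\,d\omega=\prod_{i=0}^{q-1}\frac{2i+1}{q+2i}\ge\frac{q!}{(3q)^q}\ge9^{-q}.
\]
Hence the density of $w$ is at most $9^q$, and Jensen's inequality gives
\begin{equation}\label{gibbs}
\E_\Theta h(w)=\frac{\int h^{q+1}d\omega}{\int h^qd\omega}\ge\Big(\int h^qd\omega\Big)^{1/q}\ge\frac{\lambda_{\max}(\Sigma)}9 .
\end{equation}
With $\tilde w=G^{-1/2}w$, we have $\nabla_\Theta h=-2S^{-1}\tilde w\tilde w^TS^{-1}\Theta\Pi_\cV$. Therefore
\[
\norm{G^{-1/2}\nabla_\Theta\log h}_F^2=4|\Sigma w|^2/h\le4\lambda_{\max}(\Sigma).
\]
The density of $w$ is smooth in $\Theta$ outside an algebraic set of codimension at least two. Its gradient is locally integrable, by the last display and Lemma~\ref{lem.hardy} applied to a Gaussian density. Thus $w$ has the score $q(\nabla\log h-\E_\Theta\nabla\log h)$, and Lemma~\ref{lem.post} gives $\E\tr(\hat G-I)\le4q^2\Lambda$.

On the other hand, Lemma~\ref{lem.hardy} applied to the posterior gives
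\[
\lambda_{\max}(\hat G)\ge\tilde w^TG(\varphi^+)\tilde w\ge(d-1)^2\,\E[h(w)\mid w].
\]
By~\eqref{gibbs}, $\E\lambda_{\max}(\hat G)\ge(d-1)^2\Lambda/9$. Use $\log t\le t/2$ for the largest eigenvalue of $\hat G$ and $\log t\le t-1$ for the others. This yields
\[
\E\log\det\hat G\le\E\tr(\hat G-I)+1-\tfrac12\E\lambda_{\max}(\hat G)\le1+\big(4q^2-(d-1)^2/18\big)\Lambda .
\]
The claim follows from $d-1\ge12q$.
\end{IEEEproof}

\begin{proposition}\label{prop.info}
Let $\Theta$ have independent $\mathcal N(0,\varsigma^2)$ entries, where $\varsigma>0$. The output $\hat K$ of any algorithm that makes $T$ queries has mutual information $I(\Theta;\hat K)\le CT/n$.
\end{proposition}
\begin{IEEEproof}
We build a history that contains the algorithm's random seed, its observations, and some side observations that the algorithm does not use. Let $\varphi_t$ be the posterior after round $t$. The next query, and hence $\Lambda$, is determined by the history.

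If $(d-1)^2\Lambda\le36(1+C_1)$, append only the answer to the query. By~\eqref{crude}, the expected increase of $\log\det G$ is at most $36C_1(1+C_1)/(d-1)^2$.

Otherwise, first append the observation of Lemma~\ref{lem.side}, and then the answer to the query. The first step changes $\log\det G$ by at most $-C_1$ in expectation. The second changes it by at most $C_1$, because $\Lambda\le1$ for every regular posterior.

All posteriors are regular by Lemma~\ref{lem.post}. The positive parts of the increments are integrable, since $\E\tr\hat G$ is uniformly bounded in each step. Summing over the rounds gives
\begin{equation}\label{potential}
\E\log\det G(\varphi_T)-\log\det G(\varphi_0)\le CT/n^2 .
\end{equation}

We pass to mutual information as in Efroimovich's inequality; see~\cite{aras}. Stam's inequality~\cite{stam} states that a density on $\R^N$ with finite second moment and total Fisher information $\mathcal I$ has differential entropy at least $\frac N2\log(2\pi eN/\mathcal I)$. The matrix $G(\varphi)^{1/2}\Theta$ has total Fisher information $q$ under $\varphi$, and $N=qp$. Hence
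\[
\operatorname{entropy}(\varphi)\ge\tfrac{qp}2\log(2\pi ep)-\tfrac p2\log\det G(\varphi).
\]
Equality holds for $\varphi_0$, because $G(\varphi_0)=(p/\varsigma^2)I$. By~\eqref{potential}, the mutual information between $\Theta$ and the history is at most $CpT/n^2$. The output $\hat K$ is a function of the history.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm.low}}

Take $\varsigma^2=a/(400mn)$. Then $\E\norm\Theta_2\le\varsigma(\sqrt q+\sqrt p)\le1/10$ and $\E\norm\Theta_F^2\le a/400$. With probability at least $4/5$, we therefore have both $\norm\Theta_2\le1$ and $\norm\Theta_F^2\le a$. By~\eqref{hard}, the algorithm's guarantee applies to every such $\Theta$.

If $V(\hat K)\le\epsilon\le1$, then $\norm{P(\hat K)}_2\le3$. Proposition~\ref{prop.land}(b), with $L=2$ and $\bar K=\hat K$, gives $\norm{\hat K-K^\star}_F^2\le C\epsilon$. Let $\hat\Theta$ be twice the upper left $q\times p$ block of $\hat K$. For an absolute constant $C_2$,
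\begin{equation}\label{succ}
\PP\{\norm{\hat\Theta-\Theta}_F^2\le C_2\epsilon\}\ge2/5 .
\end{equation}

Bounding the Gaussian density by its maximum shows that every ball of radius $\sqrt{C_2\epsilon}$ has prior probability at most $(eC_2\epsilon/(qp\varsigma^2))^{qp/2}$. Fano's inequality, that is, data processing for the event in~\eqref{succ}, gives
\[
I(\Theta;\hat K)+\log2\ \ge\ \frac{qp}5\log\frac{qp\varsigma^2}{eC_2\epsilon}.
\]
Now $qp\ge mn/8000$, so $qp\varsigma^2\ge a/C$. For small $c_0$ it follows that $I(\Theta;\hat K)\ge mn\log(a/\epsilon)/C$. Proposition~\ref{prop.info} completes the proof. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor.noise}}

The noise can be simulated from the exact oracle, so Proposition~\ref{prop.info} still applies. It remains to verify~\eqref{succ}.

Fix $\Theta$ with $\norm\Theta_2\le1$ and $\norm\Theta_F^2\le a$. Since $B\ne0$, there are matrices $A_i\to A$ with $(A_i,B)$ controllable. The quantities $P^\star$, $K^\star$, and $V(K^0)$ are continuous at $A$. For large $i$, the instance with $A_i$ is thus in $\cP(2)$ and has $V(K^0)\le a$. Under $A_i$, the output is then within $C\sqrt\epsilon$ of the optimal gain with probability at least $1/2$.

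Given the seed, the density of the noisy observations is a product of Gaussian convolutions, each continuous in the state matrix. By Scheff\'e's lemma, the law of $\hat K$ under $A_i$ converges in total variation to its law under $A$. Hence~\eqref{succ} holds with a larger absolute constant. \hfill$\blacksquare$

\section{Concluding remarks}\label{sec.concl}

We have determined the two-point query complexity of model-free LQR up to a factor that depends only on the conditioning $L$, and shown that random search attains it. Compared with the $mn$ entries of the gain, the extra factor $n$ is a property of the oracle rather than of a particular method.

Several cases are not settled here. The lower bound does not cover small $n$ or $m>n$. For classes containing only controllable pairs, it requires a positive noise level; with exact arithmetic, long rollouts can expose closed-loop eigenvalues, and the answer may differ. We also do not know the optimal dependence on $L$, on very small $\delta$, or on the simulation horizon.

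\appendices

\section{Proof of Proposition~\ref{prop.land}}\label{app.land}

(a) Write $\bar P=P(\bar K)$. For a unit vector $v$, the Lyapunov equation gives $|\bar Kv|^2/L\le2\norm{\bar P}_2(L+L|\bar Kv|)$, so $\norm{\bar K}_2\lesssim1$. Testing the same equation on a bottom eigenvector of $\bar P$ gives $\lambda_{\min}(\bar P)\ge1/(2L\norm{A_{\bar K}}_2)\gtrsim1$.

Let $\rho_0=1/(12L^4)$. Every {\em complex\/} $K$ with $\norm{K-\bar K}_2\le\rho_0$ satisfies $A_K^*\bar P+\bar PA_K\preceq-I/(2L)$. This proves the exponential bound on that ball. Consequently,
\[
P(K)=\int_0^\infty e^{A_K^Tt}(Q+K^TRK)e^{A_Kt}\,dt
\]
is holomorphic there, with $\norm{P(K)}_2\lesssim1$. For real $K$, the integral formula for $X(K)$ gives $\norm{X(K)}_2\lesssim1$. Testing its Lyapunov equation on a bottom eigenvector gives $\lambda_{\min}(X(K))\gtrsim1$. We take $\rho\le\rho_0/2$. These bounds also hold at $K^\star$, by taking $\bar K=K^\star$.

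(b) For stabilizing $K$ and $K'=K+H$, subtracting the two Lyapunov equations gives the standard identity
\begin{equation}\label{diff}
P(K')-P(K)=\int_0^\infty e^{A_{K'}^Tt}\big(H^TE(K)+E(K)^TH+H^TRH\big)e^{A_{K'}t}\,dt .
\end{equation}
Let $\Delta=K-K^\star$, so that $\norm\Delta_2\lesssim1$. Since $E(K^\star)=0$, identity~\eqref{diff} based at $K^\star$ gives
\begin{equation}\label{near}
V(K)=\tr(\Delta^TR\Delta X(K)),\qquad \norm{P(K)-P^\star}_F\lesssim\norm\Delta_2\norm\Delta_F .
\end{equation}
Thus $V(K)$ and $\norm\Delta_F^2$ are comparable. From $E(K)=R\Delta-B^T(P(K)-P^\star)$ we get $\norm{E(K)}_F\lesssim\norm\Delta_F$. Taking $K'=K^\star$ in~\eqref{diff} and completing the square gives
\[
V(K)\le\tr\big(E(K)^TR^{-1}E(K)X(K^\star)\big)\lesssim\norm{E(K)}_F^2 .
\]
Finally, $\nabla f(K)=2E(K)X(K)$ and $E(K)$ have comparable Frobenius norms by~(a).

(c) With $H=K-\bar K$, identity~\eqref{diff} gives
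\[
f(K)-f(\bar K)=2\inner H{E(\bar K)X(K)}+\tr(H^TRHX(K)).
\]
The difference $X(K)-X(\bar K)$ solves the Lyapunov equation for $A_{\bar K}$ with forcing $-BHX(K)-X(K)H^TB^T$. Its Frobenius norm is therefore $\lesssim\norm H_F$. Since $\norm{E(\bar K)}_2\lesssim1$, the claim follows.

(d) We have
\[
\inner{\nabla f(K)}\Delta=2V(K)-2\inner{B^T(P(K)-P^\star)X(K)}\Delta .
\]
The first term is $\gtrsim\norm\Delta_F^2$. By~\eqref{near}, the second has modulus $\lesssim\rho\norm\Delta_F^2$. Decreasing $\rho$ and increasing $M$ by fixed powers of $L$ completes the proof. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop.grad}}\label{app.grad}

By Appendix~\ref{app.land}, the function $z\mapsto x^TP(K+zU)x$ is holomorphic and $\lesssim|x|^2$ in modulus for $|z|\le\rho/\sqrt{mn}$. By Cauchy's estimates, its central difference quotient at $r$ differs from $\inner{\nabla f_x(K)}U$ by $\lesssim r^2(mn)^{3/2}|x|^2$. Truncating either cost at time $\tau$ changes it by $\lesssim e^{-2\tau/M}|x|^2\le r^3|x|^2$. Hence
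\[
\norm e_F\lesssim(mn)^2r^2|x|^2 .
\]

Let $\kappa_s=\sup_{|v|=1}\norm{v^Tx}_{L^s}$. For $s\ge2$, Minkowski's inequality gives $\big\||Wx|\big\|_{L^s}\le\kappa_s\norm W_F$ for every matrix $W$. The case $W=I$ proves both bounds on $e$.

Since $\nabla f_x(K)=2E(K)\int_0^\infty x(t)x(t)^Tdt$, we have
\[
\norm{\nabla f_x(K)}_F\lesssim|x|\int_0^\infty e^{-t/M}\,|E(K)e^{A_Kt}x|\,dt .
\]
H\"older's inequality and Proposition~\ref{prop.land}(b) give
\[
\big\|\norm{\nabla f_x(K)}_F\big\|_{L^s}\lesssim\kappa_{2s}^2\sqrt{nV(K)} .
\]
The matrix $U$ has identity covariance. By comparison with a Gaussian matrix, $\norm{\inner WU}_{L^s}\le\sqrt s\,\norm W_F$ for $s\ge2$. Moreover,
\[
\norm{\hat g}_F^2=mn\inner{\nabla f_x(K)}U^2,\qquad \inner{\nabla f(K)}{\hat g}=\inner{\nabla f_x(K)}U\inner{\nabla f(K)}U .
\]
The remaining claims follow by taking $s=2$ and $s=2\ell$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem.path}}\label{app.path}

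Clearly $\norm{A_s}_2,\norm{B_s}_2\le L$. If $s\le1/(2L+2)$, then $A_s+A_s^T\preceq-I$. The zero gain is then stabilizing and shows that $P_s^\star\preceq LI$. For larger $s$, the gain $K^\star$ stabilizes $(A_s,B_s)$. Since discounting reduces its cost, $P_s^\star\preceq P^\star/s\preceq3L^2I$.

The stabilizing Riccati solution is smooth in $s$ by the implicit function theorem. With $F=A_s-B_sK_s^\star$ and $\tilde F=A+I-BK_s^\star$, its derivative $\dot P$ solves
\[
F^T\dot P+\dot PF+\tilde F^TP_s^\star+P_s^\star\tilde F=0 .
\]
Proposition~\ref{prop.land}(a) gives $\norm{\dot P}_2\lesssim1$. The claims follow from $K_s^\star=sR^{-1}B^TP_s^\star$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem.sub}}\label{app.sub}

A symmetric form on a $k$-dimensional Euclidean space is a multiple of the inner product on some subspace of dimension $\lfloor k/2\rfloor$. To see this, pair the $i$th largest and $i$th smallest eigenvectors. In each resulting plane, choose a unit vector on which the form equals a fixed median eigenvalue. Similarly, a skew form vanishes on a subspace of dimension $\lfloor k/2\rfloor$: choose one vector from each block of its real canonical form.

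Start from an $(n-3q)$-dimensional subspace of $(\R^p\times\{0\})\cap\ker F_1\cap\ker F_2$. Apply these facts successively to the six forms
\[
N_1,\quad N_2,\quad N_1^2,\quad N_2^2,\quad N_1N_2+N_2N_1,\quad N_1N_2-N_2N_1 .
\]
We obtain $\cV$ of dimension $d+q$ on which $v^TN_jv'=c_jv^Tv'$ and $v^TN_iN_jv'=c_{ij}v^Tv'$, with $c_{12}=c_{21}$.

The maps $O_j=(N_j-c_jI)|_\cV$ take values in $\cV^\perp$ and satisfy $O_i^TO_j=(c_{ij}-c_ic_j)I$. Gram--Schmidt orthogonalization of $O_1,O_2$ produces $\iota_1,\iota_2$. If $O_1,O_2$ are linearly dependent, we complete the family arbitrarily, using $\dim\cV^\perp\ge2\dim\cV$. All choices can be made semialgebraic in $(N_j,F_j)$, and hence Borel in the query. \hfill$\blacksquare$

\section{Proofs of Lemmas~\ref{lem.post} and~\ref{lem.hardy}}\label{app.post}

\subsubsection*{Proof of Lemma~\ref{lem.post}}
Let $\chi$ be smooth with compact support. Integrating the weak gradient of $\chi(\Theta)\varphi(\Theta)\E_\Theta\psi(O)$ gives
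\[
\E\big[\psi(O)\big(\nabla\chi(\Theta)+\chi(\Theta)(Z+\mathsf s)\big)\big]=0 .
\]
Smooth test functions determine finite signed measures, so this identity extends to bounded Borel $\psi$. Condition on $O$ and let $\chi$ range over a countable $C^1$-dense family. Almost surely, the posterior measure then has distributional gradient $(Z+\mathsf s)$ times itself. A finite measure whose gradient is a finite measure has a density, so the posterior is regular.

Taking $\psi=1$ in the definition of the score gives $\E_\Theta\mathsf s=0$. Hence the cross terms in $\E(Z+\mathsf s)(Z+\mathsf s)^T$ vanish. \hfill$\blacksquare$

\subsubsection*{Proof of Lemma~\ref{lem.hardy}}
Under $\Theta\mapsto W\Theta$ with $W$ invertible, both $S^{-1}$ and $G$ transform as $H\mapsto W^{-T}HW^{-1}$. It therefore suffices to compare their $(1,1)$ entries.

Fix rows $2,\dots,q$ of $\Theta$. Almost surely, the vectors in $\cV$ orthogonal to these rows form a subspace of dimension $d+1$. If $u$ is the projection of the first row onto this subspace, then $(S^{-1})_{11}=|u|^{-2}$. Hardy's inequality in $\R^{d+1}$ states that
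\[
\int\frac{\phi^2}{|u|^2}\,du\le\frac4{(d-1)^2}\int|\nabla\phi|^2\,du\qquad\text{for }\phi\in H^1 .
\]
Apply it to $\phi=\sqrt\varphi$ and integrate over the remaining variables. This gives $\E_\varphi(S^{-1})_{11}\le G_{11}/(d-1)^2$. \hfill$\blacksquare$

\end{document}
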